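\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\fo}{\mathfrak f_0}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\title[Poles and Salem growth rates]{Poles of growth functions and Salem growth rates of hyperbolic Coxeter groups in dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Kellerhals and Perren on the number of positive poles of the growth function for all compact hyperbolic Coxeter polyhedra of dimension at most five. We also construct infinitely many compact Coxeter polyhedra in hyperbolic $4$-space whose growth rates are Salem numbers. No such polyhedron was known in any dimension above three.
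\end{abstract}

\maketitle

\section{Introduction}

Consider a compact Coxeter polyhedron $P\subset\HH^n$, $n\ge2$, and the group $W$ generated by the set $S$ of reflections in its facets. The \emph{growth function} of $P$ is the rational function with power series
\[
f(t)=\sum_{w\in W}t^{l_S(w)},
\]
where $l_S$ denotes word length. Its smallest positive pole is $1/\tau$, where $\tau>1$ is the \emph{growth rate} of $P$.

For $n=2$ and $n=3$, the poles of $f$ are well understood. Apart from $\tau$ and $1/\tau$, they lie on the unit circle \cite{CW,Parry}. Hence $\tau$ is a quadratic unit or a \emph{Salem number}, that is, a real algebraic integer $>1$ whose other conjugates lie in the closed unit disk, at least one of them on its boundary. Cannon observed that this picture breaks down for the Coxeter $4$-simplices. On the basis of extensive computations, Kellerhals and Perren \cite{KP} proposed the following replacement.

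\begin{conj}
The growth function of a compact Coxeter polyhedron in $\HH^n$ has exactly $\lfloor n/2\rfloor$ poles in the interval $(0,1)$, and they are simple. For $n$ odd, it has in addition a simple pole at $1$.
\end{conj}

Beyond dimension three, the conjecture has been verified for particular families. In $\HH^4$, these include the right-angled polyhedra and the polyhedra with at most six facets \cite{KP}, the garlands of Zehrt and Zehrt \cite{ZZ}, and the dominoes of Umemoto \cite{Um}. Compact Coxeter polyhedra are not classified in $\HH^4$ or $\HH^5$, and both spaces contain infinitely many. Our first main result covers all of them.

\begin{theorem}\label{main1}
The conjecture holds for $n\le5$. In particular, the growth function of every compact Coxeter polyhedron in $\HH^4$ or $\HH^5$ has exactly two poles in $(0,1)$, and both are simple.
\end{theorem}

The formulation in \cite{KP} also asks that the non-real poles lie in an annulus with radii $t_*$ and $1/t_*$, for some pole $t_*\in(0,1)$. For the closed annulus, this follows from reciprocity with $t_*=1/\tau$. Excluding non-real poles on its boundary is part of the separate question whether $\tau$ is a Perron number, which we do not treat.

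The second pole suggests that growth rates cease to be Salem numbers for $n\ge4$, and this is asserted in the introduction of \cite{KP}. Kellerhals and Liechti proved that not every Salem number is the growth rate of a compact hyperbolic Coxeter polyhedron. They pointed out that no polyhedron of dimension $n\ge4$ with a Salem growth rate is known \cite[Remark 5]{KL}. Our second main result shows that such polyhedra exist.

\begin{theorem}\label{main2}
For every integer $j\ge0$, there is a compact Coxeter polyhedron $P_j\subset\HH^4$ whose growth rate is a Salem number with minimal polynomial
\[
S_j(t)=t^4-(5580+6592j)(t^3+t)-(810+960j)\,t^2+1 .
\]
\end{theorem}

The proof of Theorem \ref{main1} rests on a formula that is valid in every dimension. The stabiliser $W_F$ of a face $F$ of codimension $r$ is a finite reflection group acting on the normal space $\mathbb R^r$ of $F$. An element of $W_F$ is \emph{elliptic} if $1$ is not one of its eigenvalues on this space. Put
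\[
E_F(t)=\frac1{|W_F|}\sum_{w\in W_F\text{ elliptic}}\frac{(1-t)^r}{\det(1-tw)} ,
\]
so that $E_P=1$. Let $\mathbb S^d$ be the unit $d$-sphere. A point has volume $1$.

\begin{theorem}\label{main3}
For every compact Coxeter polyhedron $P\subset\HH^n$,
\[
\frac1{f(t)}=\sum_{d\text{ even}}\ (-1)^{d/2}\,\frac{2}{\vol\mathbb S^d}\sum_{\dim F=d}\vol(F)\,E_F(t).
\]
\end{theorem}

At $t=1$, this is the known relation between $f(1)$ and the volume of $P$; see Heckman \cite{He}. The formula is in the spirit of Brown's Euler characteristic formula for groups with torsion \cite{Br}, and similar sums over elliptic elements occur in \cite{CO}. Its advantage over Steinberg's formula is that all faces of a given even dimension enter with the same sign, while the other faces do not enter at all. For $n=4,5$, this allows us to show that, in a suitable variable and up to an explicit factor, all Taylor coefficients of $1/f$ from the cubic one onwards are non-negative. Dimension five is the hard case, since single vertices can make negative contributions that have to be compensated by adjacent faces.

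The paper is organised as follows. Section \ref{sec2} collects the facts about Coxeter polyhedra that we use. In Section \ref{sec3}, we prove Theorem \ref{main3} and deduce the assertion of the conjecture about the pole $1$ in all dimensions. Section \ref{sec4} contains the proof of Theorem \ref{main1}, and Section \ref{sec5} the construction for Theorem \ref{main2}.

\section{Coxeter polyhedra and growth functions}\label{sec2}

\subsection{Faces and diagrams}\label{sec21}
We refer to \cite{Vi} and \cite{AVS} for the following facts. The polyhedron $P$ is simple. We identify $S$ with the set of facets and with the set of nodes of the Coxeter diagram. A subset $T\subset S$ is \emph{spherical} if it generates a finite group $W_T$. This happens precisely when the facets in $T$ meet, and then they meet in a face $F_T$ of codimension $|T|$. The diagram of $T$ is the \emph{type} of $F_T$. We use $T$ and $F_T$ interchangeably as subscripts, and we put $I_2(2)=A_1\times A_1$.

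A minimal non-spherical subset of $S$ is a pair of disjoint facets or a Lann\'er diagram. Lann\'er diagrams are connected and have at most five nodes. The linear ones with five nodes are $[5,3,3,k]$ for $k=3,4,5$.

A face of codimension two is called a \emph{ridge}. We write $N(F)$ and $\fo(F)$ for the numbers of facets and of vertices of a face $F$. For faces $F'\subset F$, let $\beta(F',F)$ be the interior angle of $F$ at $F'$, normalised so that the full angle is $1$. In particular, $\beta(F,F)=1$. Poincar\'e's formula \cite[Chapter 7]{AVS} states that, for $d=\dim F$,
\begin{equation}\label{poincare}
\sum_{F'\subset F}(-1)^{\dim F'}\beta(F',F)=
\begin{cases}(-1)^{d/2}\,2\vol(F)/\vol\mathbb S^d& d\text{ even},\\ 0& d\text{ odd}.\end{cases}
\end{equation}

\subsection{Growth functions}
Write $[m]=1+t+\dots+t^{m-1}$. If $W_T$ is finite with degrees $d_i$, then its growth function is $f_T=\prod[d_i]$, and $\ell_T=\deg f_T$ is the number of reflections in $W_T$ \cite{Hum}. Steinberg's formula and the reciprocity law $f(1/t)=(-1)^nf(t)$ of \cite{CD} give
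\begin{equation}\label{steinberg}
\frac1{f(t)}=\sum_{T\text{ spherical}}(-1)^{|T|}\frac{t^{\ell_T}}{f_T(t)}=\sum_{T\text{ spherical}}\frac{(-1)^{n-|T|}}{f_T(t)} .
\end{equation}
The group $W$ is non-elementary and word hyperbolic. By Coornaert \cite{Co}, it has $O(\tau^k)$ elements of length $k$. Hence \emph{the pole $1/\tau$ is simple}.

\section{Growth functions and volumes of faces}\label{sec3}

\subsection{The volume formula}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $T$ be spherical. We first show that
\begin{equation}\label{local}
\frac1{f_T(t)}=\sum_{U\subset T}\beta(F_T,F_U)\,E_U(t).
\end{equation}
By Molien's formula for the invariants of $W_T$ \cite[Chapter 3]{Hum},
\[
\frac{|W_T|}{f_T(t)}=\sum_{w\in W_T}\psi(w),\qquad \psi(w)=\frac{(1-t)^{|T|}}{\det(1-tw)}=\prod_{\lambda\ne1}\frac{1-t}{1-\lambda t},
\]
where $\lambda$ runs over the eigenvalues of $w$. The fixed space $L$ of an element $w$ is an intersection of mirrors. It is therefore tiled by those faces of Weyl chambers that span $L$, and their normalised angles add up to $1$. A face of a chamber is a translate of the tangent cone of some $F_U$, $U\subset T$. There are $|W_T|/|W_U|$ such translates, each of angle $\beta(F_T,F_U)$. If one of them spans $L$, then the pointwise stabiliser of $L$ is conjugate to $W_U$, and its elliptic elements are the elements with fixed space $L$. The sum of $\psi$ over these elements is $|W_U|E_U$. Consequently,
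\[
\sum_{w\in W_T}\psi(w)=\sum_{U\subset T}\frac{|W_T|}{|W_U|}\,\beta(F_T,F_U)\,|W_U|\,E_U,
\]
which is \eqref{local}. Now insert \eqref{local} into the last sum in \eqref{steinberg}. The coefficient of $E_U$ is the left hand side of \eqref{poincare} for $F=F_U$.
\end{proof}

\subsection{A change of variable}
As in the theory of $\gamma$-polynomials \cite{Gal}, we use the variable $u=t/(1+t)^2$. It maps $(0,1)$ diffeomorphically onto $(0,1/4)$. Put
\[
X=\frac t{1+t}=\sum_{k\ge1}c_ku^k,\qquad \sigma=\frac{1-t}{1+t}=1-2X=\sqrt{1-4u}.
\]
Then $u=X(1-X)$, and $c_1,c_2,\ldots=1,1,2,5,14,\ldots$ are the Catalan numbers, with $(k+1)c_{k+1}=(4k-2)c_k$. We write $[u^k]g$ for the coefficient of $u^k$ in a power series $g$.

A pair of eigenvalues $e^{\pm i\theta}$, $0<\theta\le\pi$, contributes to $\psi(w)$ the factor
\[
\varphi_A=\frac{1-4u}{1-Au}=1-\sum_{k\ge1}(4-A)A^{k-1}u^k,\qquad A=2+2\cos\theta\in[0,4).
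\]
We call $A$ a \emph{parameter} of $w$. An elliptic element in odd rank has one further eigenvalue $-1$, which contributes $\sigma$. Thus $E_T=e_T(u)$ for $|T|$ even and $E_T=\sigma e_T(u)$ for $|T|$ odd, where $|W_T|\,e_T$ is a sum of products of $\lfloor|T|/2\rfloor$ factors $\varphi_A$. If $T$ or $T'$ has even rank, then $e_{T\times T'}=e_Te_{T'}$.

\begin{example}\label{ex}
We have $e_{A_1}=1/2$ and $e_{I_2(2)}=\varphi_0/4$. With $A_\pm=(5\pm\sqrt5)/2$,
\[
e_{A_3}=\frac{\varphi_2}4,\qquad e_{B_3}=\frac{\varphi_0+6\varphi_2+8\varphi_3}{48},\qquad e_{H_3}=\frac{\varphi_0+20\varphi_3+12\varphi_{A_+}+12\varphi_{A_-}}{120}.
\]
\end{example}

Define $G(u)=\sum_k\gamma_ku^k$ by $1/f=G$ for $n$ even and by $1/f=\sigma G$ for $n$ odd. Then $G(0)=1$, and Theorem \ref{main3} reads
\begin{equation}\label{G}
G(u)=\sum_{d\text{ even}}(-1)^{d/2}\frac2{\vol\mathbb S^d}\sum_{\dim F=d}\vol(F)\,e_F(u).
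\end{equation}
So $G$ is a rational function without poles in $|u|\le1/4$. Its zeros in $(0,1/4)$ correspond, with multiplicities, to the poles of $f$ in $(0,1)$.

\begin{corollary}\label{parity}
For every $n\ge2$, the number of poles of $f$ in $(0,1)$, counted with multiplicity, is congruent to $\lfloor n/2\rfloor$ modulo $2$. For $n$ odd, $f$ has a simple pole at $1$.
\end{corollary}

\begin{proof}
All $\varphi_A$ vanish at $u=1/4$. By \eqref{G}, the number $(-1)^{\lfloor n/2\rfloor}G(1/4)$ equals $2\vol(P)/\vol\mathbb S^n$ for $n$ even and $\vol(\partial P)/\vol\mathbb S^{n-1}$ for $n$ odd. In both cases it is positive. Since $G(0)=1$, and $\sigma$ has a simple zero at $t=1$, both assertions follow.
\end{proof}

\section{The poles in dimensions four and five}\label{sec4}

The aim of this section is the following result.

\begin{proposition}\label{positive}
If $n=4$ or $n=5$, then $\gamma_k\ge0$ for all $k\ge3$.
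\end{proposition}

The case $k=3$ is combinatorial. For $k\ge4$, we use \eqref{G}.

\subsection{The cubic coefficient}
Put $h=\sum_{T}(-X)^{|T|}$, where $T$ runs over the spherical subsets of $S$. By the Dehn--Sommerville relations, replacing $X$ by $1-X$ multiplies $h$ by $(-1)^n$. Hence $h$, for $n=4$, and $h/\sigma$, for $n=5$, are polynomials in $u$ of degree two.

We compare $h$ with the first sum in \eqref{steinberg}. The quotient $t^{\ell_T}/f_T$ equals $X^{|T|}$ if $T$ has no edges. It equals $X^3+O(u^4)$ for $T=A_2$, and it is $O(u^4)$ in all other cases. Let $\mathcal R$ be the set of ridges with dihedral angle different from $\pi/2$. For $R\in\mathcal R$, put $\delta_R=1$ if the angle is $\pi/3$, and $\delta_R=0$ otherwise. Let $\mathcal K$ be the set of faces of codimension three with connected diagram. Each of them lies in two members of $\mathcal R$, while any other face of codimension three lies in at most one. Therefore,
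\[
\frac1f-h=\sum_{R\in\mathcal R}\bigl(-X^2+\delta_RX^3+N(R)X^3\bigr)-|\mathcal K|\,X^3+O(u^4).
\]
Since $X^2=u^2+2u^3+O(u^4)$ and $1/\sigma=1+2u+O(u^2)$, we obtain
\begin{equation}\label{gamma3}
\gamma_3=\sum_{R\in\mathcal R}\bigl(N(R)-2(n-3)+\delta_R\bigr)-|\mathcal K| .
\end{equation}

We will distribute this sum among the vertices, in the manner of the weight arguments in \cite{Vi}. For $n=5$, we need to limit the simplicial faces at a vertex.

\begin{lemma}\label{simplices}
Let $n=5$, and let $v=F_T$ be a vertex of $P$.
\begin{enumerate}
\item At most one ridge in $\mathcal R$ that contains $v$ is a tetrahedron.
\item If $T$ contains a subdiagram $D_4$, then the three $2$-faces given by its subdiagrams $A_3$ are not all triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in T$, the edge $F_{T\setminus\{a\}}$ leads from $v$ to a facet $a^*\notin T$. If $U\subset T$ and $F_U$ is a simplex, then $a\mapsto a^*$ is constant on $T\setminus U$.

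Suppose that $a^*=z$ for all $a$ in a subset $T'\subset T$. The set $T\cup\{z\}$ has six elements and is not spherical. It becomes spherical when $z$ or any element of $T'$ is removed. So it has a minimal non-spherical subset $L\supset T'\cup\{z\}$. Since $|L|\le5$, we have $T'\ne T$.

Assume that $T'=T\setminus\{c\}$. We claim that $c$ has at most one neighbour in the diagram $T$. Indeed, $L=T'\cup\{z\}$ is a Lann\'er diagram, and $c$ together with any four nodes of $L$ is spherical. Suppose that $c$ has two neighbours in $L$. Spherical diagrams contain no cycles, so a shortest path in $L$ between these neighbours has five nodes. Thus $L=[5,3,3,k]$, and $c$ is joined to both ends of $L$. Then $c$ and the first three nodes of $L$ contain a path with the weight $5$ on its middle edge. This is not spherical, which proves the claim.

The complements in $T$ of two distinct pairs intersect. Hence two tetrahedra as in (1) make $a^*$ constant on $T$, or on $T\setminus\{c\}$ for a node $c$ with two neighbours. Three triangles as in (2) make $a^*$ constant on the complement of the branch node. Both situations have been excluded.
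\end{proof}

\begin{lemma}\label{cubic}
If $n=4$ or $n=5$, then $\gamma_3\ge0$.
\end{lemma}

\begin{proof}
Consider a connected spherical diagram of rank between two and five with $s$ edges of weight $3$. Its number of connected subdiagrams with three nodes is $s-1$ for type $A$, and $s$ for all other types.

Let $n=4$. Then $N(R)=\fo(R)\ge3$, and the members of $\mathcal K$ are edges of $P$. By \eqref{gamma3},
\[
\gamma_3=\sum_v\Bigl(\ \sum_{v\in R\in\mathcal R}\Bigl(1-\frac{2-\delta_R}{\fo(R)}\Bigr)-\sum_{v\in F\in\mathcal K}\frac12\ \Bigr).
\]
The terms of the first inner sum are positive, and they are at least $2/3$ if $\delta_R=1$. So each vertex makes a non-negative contribution.

Let $n=5$. Euler's formula gives $N(R)=\fo(R)/2+2$, so that
\[
\gamma_3=\sum_v\Bigl(\ \sum_{v\in R\in\mathcal R}\Bigl(\frac12-\frac{2-\delta_R}{\fo(R)}\Bigr)-\sum_{v\in F\in\mathcal K}\frac1{\fo(F)}\ \Bigr).
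\]
Fix $v$ and a component of its diagram. If $R$ is not a tetrahedron, then $\fo(R)\ge6$. In this case, $R$ contributes at least $1/3$ if $\delta_R=1$, and at least $1/6$ if $\delta_R=0$. A tetrahedron contributes $1/4$ or $0$, respectively. A face $F\in\mathcal K$ costs $1/3$ if it is a triangle, and at most $1/4$ otherwise.

The total for the component is thus non-negative, unless possibly one of its edges of weight $3$ gives a tetrahedron. Then we lose $1/12$, and by Lemma \ref{simplices}(1) no other edge gives a tetrahedron. For type $A$, the loss is covered because there are only $s-1$ faces $F$. For the types $B$, $F$ and $H$, it is covered by the edge of weight $4$ or $5$. For type $D$, it is covered by Lemma \ref{simplices}(2).
\end{proof}

\subsection{Irreducible groups of rank four and five}
For parameters $A\ge B$, put $b_k(A,B)=[u^k]\varphi_A\varphi_B$. For $k\ge2$, we have
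\[
b_k(A,B)=\frac{g_k(A)-g_k(B)}{A-B},\qquad g_k(x)=x^{k-1}(4-x)^2,
\]
where the quotient means $g_k'(A)$ if $A=B$. Since $g_k(x)=x^{k-3}\bigl(x(4-x)\bigr)^2$,
\begin{equation}\label{good}
b_k(A,B)\ge0\qquad\text{if }A+B\le4\text{ and }k\ge3 .
\end{equation}
Moreover, $b_{k+1}=Ab_k+g_k(B)=Bb_k+g_k(A)$. Therefore,
\begin{equation}\label{propagate}
b_k\ge A^{k-4}b_4\quad\text{and}\quad b_k\ge B^{k-4}b_4\qquad\text{for }k\ge4 .
\end{equation}

\begin{lemma}\label{irreducible}
If $W_T$ is irreducible of rank four or five, then $[u^k]e_T\ge0$ for all $k\ge4$.
\end{lemma}

\begin{proof}
Call an elliptic element \emph{bad} if its parameters satisfy $A+B>4$. This means that its trace is $>0$ in rank four, and $>-1$ in rank five. By \eqref{good}, only bad elements can contribute negatively to $[u^k]e_T$.

The elliptic elements of $A_r$ are the $(r+1)$-cycles. Those of $B_r$ and $D_r$ are the signed permutations in the group all of whose cycles are negative. Hence $A_4$, $B_4$, $D_4$ and $A_5$ have no bad elements. In $B_5$, the bad elements have cycle type $(5)$ or $(3,2)$, and only the second type occurs in $D_5$. In $F_4$, they form one class, with characteristic polynomial $(x^2-x+1)^2$; see \cite{Ca}.

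The rotations in $H_4$ are the maps $z\mapsto pzq^{-1}$ of the quaternions, where $p,q$ lie in the binary icosahedral group and are determined up to a common sign. If $p$ and $q$ have real parts $\cos\alpha$ and $\cos\alpha'$, then the rotation angles are $\alpha\pm\alpha'$, and the trace is $4\cos\alpha\cos\alpha'$. The angles $0$, $\pi/5$, $\pi/3$, $2\pi/5$, $\pi/2$ are taken by $1$, $12$, $20$, $12$, $30$ elements, and likewise their supplements. The bad elements come from the six pairs of distinct angles below $\pi/2$.

Table \ref{table} lists all bad elements, together with some other elliptic elements. In each of its five blocks, the bad elements have $B\le\lambda$, and the other listed elements have $A\ge\lambda$. By \eqref{propagate}, the sum of $b_k$ over the elements of a block is at least $\lambda^{k-4}$ times the number in the last column, which is positive.
\end{proof}

\begin{table}[ht]
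\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|rcr|rcr|r}
&$\lambda$&\multicolumn{3}{c|}{bad elements}&\multicolumn{3}{c|}{other elements}&total\\ \hline
$B_5$&$2$&$384$&$(\frac15,\frac35)$&$-5$&$240$&$(\frac14,\frac34)$&$4$&$240$\\
&&$160$&$(\frac13,\frac12)$&$-5$&$80$&$(\frac13,1)$&$9$&\\
&&&&&$60$&$(\frac12,\frac12)$&$16$&\\
&&&&&$20$&$(\frac12,1)$&$16$&\\ \hline
$D_5$&$2$&$160$&$(\frac13,\frac12)$&$-5$&$240$&$(\frac14,\frac34)$&$4$&$160$\\ \hline
$F_4$&$3$&$16$&$(\frac13,\frac13)$&$-27$&$144$&$(\frac14,\frac34)$&$4$&$144$\\ \hline
$H_4$&$3.7$&$24$&$(\frac15,\frac15)$&$-31$&$1200$&$(\frac16,\frac56)$&$1$&$456$\\ \hline
$H_4$&$3$&$40$&$(\frac13,\frac13)$&$-27$&$400$&$(\frac13,1)$&$9$&$1344$\\
&&$24$&$(\frac25,\frac25)$&$-11$&$720$&$(\frac3{10},\frac7{10})$&$6.8$&\\
&&$288$&$(\frac15,\frac35)$&$-5$&$480$&$(\frac4{15},\frac{14}{15})$&$4.9$&\\
&&$480$&$(\frac2{15},\frac8{15})$&$-13$&&&&\\
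&&$480$&$(\frac1{15},\frac{11}{15})$&$-1$&&&&
\end{tabular}
\medskip
\caption{Each entry gives a number of elements, their two rotation angles divided by $\pi$, and a lower bound for $b_4$. The last column is the sum of these bounds over all elements of the block.}\label{table}
\end{table}

\subsection{Groups with a dihedral factor}
For $m\ge2$, write $\Delta_m=e_{I_2(m)}$ and $\mu_m=\frac12-\frac1{2m}$. Identity \eqref{local} gives $1/([2][m])=\frac1{2m}+\frac\sigma2+\Delta_m$, and hence
\[
\Delta_m=\mu_m-C_m,\qquad C_m=X-\frac{t^m}{[2][m]}=\frac12-\frac\sigma2\cdot\frac{1+t^m}{1-t^m}.
\]
For example, $C_2=u$, $C_3=u/(1-u)$ and $C_4=u+u^2/(1-2u)$. Since $\Delta_m(1/4)=0$, we have $C_m(1/4)=\mu_m$. Let $X_j=c_1u+\dots+c_ju^j$.

\begin{lemma}\label{convex}
The series $C_m$ is an infinite convex combination of the polynomials $X_j$ with $j\ge m-1$.
\end{lemma}

\begin{proof}
Write $C_m=\sum_{k\ge1}\rho_kc_ku^k$. Then $\rho_k=1$ for $k<m$. Also $\rho_k\to0$, because the radius of convergence of $C_m$ exceeds $1/4$. Using $(1-4u)\frac d{du}=(1-t^2)\frac d{dt}$, we find
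\[
(1-4u)\frac{dC_m}{du}+2C_m-1=-\frac{m\,t^{m-1}}{[m]^2}=-m\prod_{i=1}^{m-1}\frac u{1-(2+2\cos\frac{2\pi i}m)u}.
\]
The right hand side has non-positive coefficients. For $k\ge1$, the coefficient of $u^k$ on the left is $(k+1)c_{k+1}(\rho_{k+1}-\rho_k)$. So $\rho_k$ is non-increasing, and $C_m=\sum_j(\rho_j-\rho_{j+1})X_j$ is the required combination.
\end{proof}

\begin{lemma}\label{products}
For all $m,m'\ge2$ and $k\ge3$, we have $[u^k]\Delta_{m'}\Delta_m\ge0$ and $[u^k]e_{A_3}\Delta_m\ge0$.
\end{lemma}

\begin{proof}
Let $e=a_0-\sum_{i\ge1}a_iu^i$ with $0\le a_{i+1}\le4a_i$ for all $i\ge1$. The series $\sigma$, $\Delta_{m'}$ and $e_{A_3}$ are of this form. We claim that $[u^k]e\sigma\ge0$ implies $[u^k]e\Delta_m\ge0$. By Lemma \ref{convex}, we may replace $\Delta_m$ by $X_j(1/4)-X_j$. The coefficient in question then equals
\[
\sum_{i=1}^jc_i\,(a_{k-i}-4^{-i}a_k)\quad\text{for }j<k,\qquad \tfrac12[u^k]e\sigma+\bigl(\tfrac12-X_j(\tfrac14)\bigr)a_k\quad\text{for }j\ge k .
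\]
Both expressions are non-negative, which proves the claim.

Since $\sigma^2=1-4u$, the claim with $e=\sigma$ shows that $[u^k]\sigma\Delta_{m'}\ge0$. The claim with $e=\Delta_{m'}$ now gives the first assertion. Next, $\sigma^3=1-6u+6u^2+4u^3+\cdots$ has positive coefficients from $u^2$ onwards. So the coefficients of $\varphi_2\sigma=\sigma^3/(1-2u)$ are $1,-4,-2,0$, followed by positive numbers. The claim with $e=e_{A_3}$ gives the second assertion.
\end{proof}

The analogous statement for $B_3$ and $H_3$ is false, but the following weaker estimate will suffice.

\begin{lemma}\label{special}
Let $e=a_0-\sum_{i\ge1}a_iu^i$ be $e_{B_3}$ or $e_{H_3}$. For all $m\ge3$ and $k\ge4$,
\[
[u^k]e\Delta_m+\mu_ma_k\ge\tfrac38\,a_k .
\]
\end{lemma}

\begin{proof}
The left hand side equals $Z_k(C_m)$, where $Z_k(C)=-[u^k]eC$. By Example \ref{ex}, we have $a_{i+1}\le\frac{11}3a_i$ for $i\ge1$. The sequence $a_0;a_1,a_2,\ldots$ begins with
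\[
\tfrac5{16};\ \tfrac12,\,1,\,\tfrac52,\,\tfrac{13}2\quad\text{for }B_3,\qquad \tfrac38;\ \tfrac12,\,1,\,\tfrac52,\,7,\,21,\,\tfrac{131}2,\,209,\,677,\,\tfrac{4437}2\quad\text{for }H_3 .
\]

Let $m=3$. Then $Z_k(C_3)=a_1+\dots+a_{k-1}-a_0$, and the estimate holds for $k=4$. It follows for all $k$ by induction, since $\frac38a_k+a_k\ge\frac38a_{k+1}$.

Let $m\ge4$. By Lemma \ref{convex}, it suffices to show that $Z_k(X_j)\ge\frac38a_k$ for $j\ge3$. If $j<k$, then
\[
Z_k(X_j)\ge a_{k-1}+a_{k-2}+2a_{k-3}\ge\bigl(\tfrac3{11}+\tfrac9{121}+\tfrac{54}{1331}\bigr)a_k\ge\tfrac38a_k .
\]
If $j\ge k$, then $Z_k(X_j)-\frac38a_k=[u^k]e\,(\frac38-X)$. The numbers $y_k(A)=[u^k]\varphi_A(\frac38-X)$ satisfy
\[
y_0=\tfrac38,\qquad y_1=\tfrac38A-\tfrac52,\qquad y_k=Ay_{k-1}+(4c_{k-1}-c_k)\quad(k\ge2).
\]
The terms $4c_{k-1}-c_k=3,2,3,6,14,36,99,286,858,\ldots$ are positive. So if $y_k(A)\ge0$ for some $k\ge1$, the same holds for all larger $k$. The recursion gives
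\[
y_2(0)=3,\qquad y_2(A_-)>0.2,\qquad y_3(2)=1,\qquad y_5(3)=\tfrac{21}8,\qquad y_{10}(A_+)>600 .
\]
This settles $k\ge5$ for $B_3$ and $k\ge10$ for $H_3$. The remaining values of $[u^k]e\,(\frac38-X)$ are computed from the two sequences above. For $B_3$ and $k=4$, the value is $\frac12$. For $H_3$ and $k=4,\dots,9$, the values are $0$, $\frac78$, $\frac{75}{16}$, $\frac{161}8$, $\frac{319}4$, $\frac{4853}{16}$.
\end{proof}

\subsection{Counting the poles}

\begin{proof}[Proof of Proposition \ref{positive}]
By Lemma \ref{cubic}, we may assume that $k\ge4$. For a $2$-face $F$, the series $e_F$ is a positive combination of functions $\varphi_A$, so that $a_k(F)=-[u^k]e_F\ge0$. For a $4$-face $F$, it is constant. Hence \eqref{G} gives
\begin{equation}\label{gammak}
\gamma_k=\sum_v[u^k]e_v+\sum_{\dim F=2}\frac{\area(F)}{2\pi}\,a_k(F).
\end{equation}
A spherical diagram of rank five is irreducible, or the product of $A_1$ with an irreducible diagram of rank four, or of the form
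\[
I_2(m)\times I_2(m')\times A_1\quad\text{or}\quad Y\times I_2(m),\qquad Y\in\{A_3,B_3,H_3\},\quad m,m'\ge2 .
\]
Call it \emph{special} if it is $B_3\times I_2(m)$ or $H_3\times I_2(m)$ with $m\ge3$. For all non-special diagrams $T$, we have $[u^k]e_T\ge0$. This follows from Lemmas \ref{irreducible} and \ref{products}, and for $Y\times I_2(2)$ from \eqref{good} with $B=0$.

For $n=4$, a vertex of type $T$ has $e_T=2e_{T\times A_1}$, and $T\times A_1$ is not special. So all terms in \eqref{gammak} are non-negative.

Let $n=5$. A vertex of special type lies on exactly one $2$-face of type $B_3$ or $H_3$. Let $F$ be a face of one of these two types $Y$, with angles $\alpha_v$, and write $a_k=a_k(F)$. It remains to show that
\begin{equation}\label{polygon}
\sum_{v\in F\text{ special}}[u^k]e_v+\frac{\area(F)}{2\pi}\,a_k\ge0 .
\end{equation}
We have $\area(F)/2\pi=\sum_{v\in F}(\frac12-\frac{\alpha_v}{2\pi})-1$. So the left hand side of \eqref{polygon} is $\sum_{v\in F}z_v-a_k$, where $z_v=(\frac12-\frac{\alpha_v}{2\pi})a_k$ for non-special $v$, and $z_v$ has the additional summand $[u^k]e_v$ for special $v$. There are three cases.

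\smallskip
\emph{Case 1.} The vertex $v$ is special, of type $Y\times I_2(m)$. Then $\alpha_v=\pi/m$, and $z_v\ge\frac38a_k$ by Lemma \ref{special}.

\emph{Case 2.} The vertex $v$ has type $B_5$. Then $Y=B_3$, and near $v$ the face $F$ is a Weyl chamber of $B_2$. So $\alpha_v=\pi/4$ and $z_v=\frac38a_k$.

\emph{Case 3.} The vertex $v$ has type $Y\times I_2(2)$, $B_4\times A_1$, $F_4\times A_1$ or $H_4\times A_1$. The two nodes outside $Y$ lie in different components. So $\alpha_v=\pi/2$ and $z_v=\frac14a_k$.

\smallskip
If $F$ has at least four vertices, then $\sum z_v\ge a_k$. If $F$ is a triangle, then it has at most one right angle, and $\sum z_v\ge(\frac14+\frac38+\frac38)a_k=a_k$. This proves \eqref{polygon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The assertion about the pole $1$ is part of Corollary \ref{parity}. For $n=2,3$, formula \eqref{G} shows that $G'<0$ on $[0,1/4]$. So $1/\tau$ is the only pole in $(0,1)$, in agreement with \cite{CW,Parry}.

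Let $n=4$ or $n=5$. By Proposition \ref{positive}, either $G$ is a polynomial of degree at most two, or $G'''>0$ on $(0,1/4)$. By Rolle's theorem, $f$ has at most three poles in $(0,1)$, counted with multiplicity. By Corollary \ref{parity}, this number is even. Since $1/\tau$ is a simple pole, there is exactly one further pole in $(0,1)$, and it is simple.
\end{proof}

\begin{remark}
Our argument does not decide the conjecture for $n\ge6$. There, the signs of $G(0)$ and $G(1/4)$ no longer force enough zeros. The corresponding statement on real roots for flag triangulations of $\mathbb S^{n-1}$ holds for $n\le5$ and fails for $n=6$, as shown by Gal \cite{Gal}.
\end{remark}

\section{Salem growth rates in dimension four}\label{sec5}

By Theorem \ref{main1}, a growth rate in dimension four can only be a Salem number if the two poles in $(0,1)$ are not Galois conjugate. We achieve this by placing the larger pole at $u=1/5$, that is, at $t=(3-\sqrt5)/2$. We use two building blocks that move this pole in opposite directions.

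\subsection{Polyhedra with angles $\pi/2$ and $\pi/4$}
Let $P\subset\HH^4$ be a compact Coxeter polyhedron with $N$ facets and $V$ vertices. Assume that all its dihedral angles equal $\pi/2$, except for $\nu$ pairwise disjoint ridges with angle $\pi/4$. Let $V'$ be the number of vertices on these ridges. We call $(N,V,\nu,V')$ the \emph{data} of $P$.

\begin{lemma}\label{data}
With $x=1/u=t+2+1/t$, we have
\[
\frac1{f(t)}=\frac{(x-2)(x^2-Nx+V)-\nu x+V'}{x^2(x-2)} .
\]
\end{lemma}

\begin{proof}
The polynomial $h$ of Section \ref{sec4} is quadratic in $u$. Comparing the coefficients of $1$, $X$ and $X^4$ gives $h=1-Nu+Vu^2$. A ridge with angle $\pi/4$ and $k$ vertices has type $B_2$, and it has $k$ faces of each of the types $B_2\times A_1$ and $B_2\times A_1\times A_1$. By \eqref{steinberg}, these faces contribute
\[
\Bigl(\frac{t^4}{[2][4]}-X^2\Bigr)(1-kX+kX^2)=(u-C_4)(1-ku)=-\frac{u^2(1-ku)}{1-2u}
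\]
to $1/f-h$. The other faces contribute nothing. Summing over the $\nu$ ridges gives the formula.
\end{proof}

Following Makarov's construction of garlands (see \cite{Vi} and \cite{ZZ}), we glue polyhedra along facets that are orthogonal to all their neighbours. Suppose that such a facet has $N_0$ faces of dimension two, $V_0$ vertices, and $\nu_0$ edges with dihedral angle $\pi/4$. We glue by an isometry of this facet. The facet and its vertices disappear, and the adjacent faces merge in pairs. The result is again a Coxeter polyhedron of the above kind. Its data are the sum of the data of the two pieces, minus
\begin{equation}\label{glue}
(N_0+2,\ 2V_0,\ \nu_0,\ 4\nu_0).
\end{equation}

\subsection{The $120$-cell and its half}
The first building block is the regular right-angled $120$-cell $\mathcal C\subset\HH^4$, with data $(120,600,0,0)$. It has $720$ ridges and $1200$ edges. Its symmetry group $H_4$ contains $60$ reflections, all of them conjugate.

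Let $M$ be the mirror of one of these reflections. A facet of $\mathcal C$ is bisected by $15$ mirrors, a ridge lies in one mirror, an edge is bisected by one mirror, and a vertex lies in six mirrors. By double counting, $M$ bisects $30$ facets, contains $12$ ridges, bisects $20$ edges and contains $60$ vertices. At a vertex in $M$, the reflection interchanges two of the four facets and preserves the other two. So the $12$ ridges are pairwise disjoint pentagons.

The second building block is one of the two halves $\mathcal H$ into which $M$ cuts $\mathcal C$. The hyperplane $M$ is orthogonal to the bisected facets, and it creates the angle $\pi/4$ along the $12$ pentagons. Hence $\mathcal H$ is a compact Coxeter polyhedron with data
\[
(45+30+1,\ 270+60+20,\ 12,\ 60)=(76,350,12,60).
\]

Choose two opposite facets of $\mathcal C$ that are bisected by $M$. Their halves are disjoint facets of $\mathcal H$, each orthogonal to all its neighbours. Each is half of a dodecahedron, with $(N_0,V_0,\nu_0)=(9,14,2)$. By reflecting successively in these facets, we obtain a chain of $p+1$ copies of $\mathcal H$, for any $p\ge0$.

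The centres of the facets of $\mathcal C$ lie in the directions of the roots of $H_4$. The centres of two facets that meet subtend the angle $\pi/5$ at the centre of $\mathcal C$. Let $\mathcal D$ be the facet of $\mathcal H$ whose centre lies in the direction perpendicular to $M$. It is disjoint from $M$ and from the two chosen facets. So in the first copy of $\mathcal H$, it remains a facet of the chain. It is a regular dodecahedron, orthogonal to all its neighbours, with $(N_0,V_0,\nu_0)=(12,20,0)$. To it we attach a chain of $q$ copies of $\mathcal C$, glued along opposite facets. By \eqref{glue}, the resulting compact Coxeter polyhedron $P(p,q)$ has data
\[
(76,350,12,60)+p\,(65,322,10,52)+q\,(106,560,0,0).
\]

\begin{proof}[Proof of Theorem \ref{main2}]
For $P(p,q)$, the numerator in Lemma \ref{data} takes the value $90q-7p-15$ at $x=5$. This vanishes for
\[
P_j=P(75+90j,\ 6+7j),\qquad j\ge0 .
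\]
The data of $P_j$ are $(5587,27860,762,3960)+j\,(6592,32900,900,4680)$, and the numerator factors as $(x-5)\,Q_j(x)$ with
\[
Q_j(x)=x^2-(5584+6592j)\,x+10352+12224j .
\]
Since $t^2Q_j(t+2+1/t)=S_j(t)$, the growth function of $P_j$ is
\[
f(t)=\frac{(1+t)^4(1+t^2)}{(t^2-3t+1)\,S_j(t)} .
\]
We have $Q_j(1)=4769+5632j>0$ and $Q_j(2)=-812-960j<0$. So $Q_j$ has a root $x'\in(1,2)$ and a root $x''>5$. As $x'$ is not an integer, $Q_j$ is irreducible over $\mathbb Q$.

The growth rate $\tau$ of $P_j$ is the largest pole of $f$, so it satisfies $\tau+2+1/\tau=x''$. Since $x'$ is conjugate to $x''$, some conjugate $z$ of $\tau$ satisfies $z+2+1/z=x'$. This number $z$ is non-real and lies on the unit circle. Hence $1/z=\bar z$ is a conjugate of $\tau$, and therefore so is $1/\tau$. Thus $S_j$, whose roots are $\tau^{\pm1}$ and $z^{\pm1}$, is the minimal polynomial of $\tau$, and $\tau$ is a Salem number.
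\end{proof}

\begin{remark}
The polyhedron $P_0$ has $5587$ facets and growth rate $\approx5580.145$. It has the volume of $44$ copies of $\mathcal C$. Accordingly, the above expression gives $1/f(1)=374=44\cdot\frac{17}2$, where $\frac{17}2$ is the corresponding value for $\mathcal C$. Some non-right angle is needed in Theorem \ref{main2}. For a right-angled polyhedron in $\HH^4$, all four poles of $f$ are positive real numbers \cite{KP}, so the growth rate is never a Salem number.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AVS} D. V. Alekseevskij, E. B. Vinberg and A. S. Solodovnikov, \emph{Geometry of spaces of constant curvature}, in: Geometry II, Encyclopaedia Math. Sci. 29, Springer, 1993.

\bibitem{Br} K. S. Brown, \emph{Complete Euler characteristics and fixed-point theory}, J. Pure Appl. Algebra 24 (1982), 103--121.

\bibitem{CW} J. W. Cannon and P. Wagreich, \emph{Growth functions of surface groups}, Math. Ann. 293 (1992), 239--257.

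\bibitem{Ca} R. W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972), 1--59.

\bibitem{CD} R. Charney and M. Davis, \emph{Reciprocity of growth functions of Coxeter groups}, Geom. Dedicata 39 (1991), 373--378.

\bibitem{CO} D. Ciubotaru and E. Opdam, \emph{Formal degrees of unipotent discrete series representations and the exotic Fourier transform}, Proc. Lond. Math. Soc. 110 (2015), 615--646.

\bibitem{Co} M. Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993), 241--270.

\bibitem{Gal} \'S. R. Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. 34 (2005), 269--284.

\bibitem{He} G. J. Heckman, \emph{The volume of hyperbolic Coxeter polytopes of even dimension}, Indag. Math. 6 (1995), 189--196.

\bibitem{Hum} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

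\bibitem{KL} R. Kellerhals and L. Liechti, \emph{Salem numbers, spectral radii and growth rates of hyperbolic Coxeter groups}, arXiv:2008.10965.

\bibitem{KP} R. Kellerhals and G. Perren, \emph{On the growth of cocompact hyperbolic Coxeter groups}, European J. Combin. 32 (2011), 1299--1316.

\bibitem{Parry} W. Parry, \emph{Growth series of Coxeter groups and Salem numbers}, J. Algebra 154 (1993), 406--415.

\bibitem{Um} Y. Umemoto, \emph{The growth function of Coxeter dominoes and $2$-Salem numbers}, Algebr. Geom. Topol. 14 (2014), 2721--2746.

\bibitem{Vi} E. B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys 40 (1985), 31--75.

\bibitem{ZZ} T. Zehrt and C. Zehrt-Liebend\"orfer, \emph{The growth function of Coxeter garlands in $\HH^4$}, Beitr. Algebra Geom. 53 (2012), 451--460.

\end{thebibliography}

\end{document}
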